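\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\tH}{\widetilde H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf Atoms in strong magnetic fields:\\ The energy to all logarithmic orders and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the ground state energy $E(B,Z,N)$ of an atom in a homogeneous magnetic field as $B\to\infty$, for every fixed nuclear charge $Z>0$ and every fixed number $N$ of electrons. With $L$ defined by $L^2e^L=2B$, the energy equals $L^2f(1/L)-LB^{-1/2}g(1/L)$ up to $O(B^{-3/4+\sigma})$ for any $\sigma>0$. Here $f$ and $g$ are {\em convergent} power series and $g(0)>0$. No binding hypothesis is made, and critical charges are included. We also show that for large $B$ the $N$-th electron is bound {\em if and only if} it is bound in the one-dimensional model with delta interactions. This sharpens the leading order asymptotics of Baumgartner, Solovej and Yngvason.
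\end{abstract}

\section{Introduction}

A very strong magnetic field squeezes an atom into a needle, and its binding energy grows like the square of the logarithm of the field strength. Logarithms grow slowly, so the corrections to this law remain large even on neutron stars. We study them for the Hamiltonian
\begin{equation}
H_{B,Z,N}=\sum_{i=1}^N\Big([({\rm i}\nabla_i+{\bf A}(x_i))\cdot\boldsymbol\sigma_i]^2-\frac Z{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\end{equation}
on $\bigwedge^NL^2(\R^3;\C^2)$, where ${\bf A}(x)=\frac12(0,0,B)\times x$. The bottom of its spectrum is denoted by $E(B,Z,N)$.

Baumgartner, Solovej and Yngvason \cite{BSY} proved that for fixed $Z$ and $N$
\begin{equation}\label{bsy}
\lim_{B\to\infty}E(B,Z,N)/(\ln B)^2=e(Z,N),
\end{equation}
where $e(Z,N)$ is the bottom of the spectrum on $L^2(\R^N)$ of
\begin{equation}\label{delta}
h_N=\sum_{i=1}^N\big(p_i^2-Z\delta(z_i)\big)+\sum_{i<j}\delta(z_i-z_j),\qquad p_i=-{\rm i}\partial/\partial z_i .
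\end{equation}
Joint limits of large $B$ and $Z$ had been treated in \cite{LSY}. For $N=1$ Avron, Herbst and Simon \cite{AHS} determined the energy up to $O(1)$, and in the physics literature the logarithmic terms for hydrogen are summed by a transcendental equation, see \cite{PK}.

For several electrons the closest work is that of Brummelhuis and Duclos \cite{BD}. They fix the total angular momentum and approximate the resolvent by those of three one-dimensional operators. One of these, the operator (\ref{heps}) below, locates the spectrum in the given sector to within $O(B^{-1/4}(\ln B)^{3/2})$. Their constants depend on the angular momentum, whereas $E(B,Z,N)$ is an infimum over all its values. Moreover, when (\ref{delta}) does not bind all $N$ particles, $e(Z,N)$ lies in the essential spectrum and analytic perturbation theory does not apply.

Our main result holds for all $Z$ and $N$. Following \cite{BD} (up to units) we replace $\ln B$ by the solution $L>0$ of
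\begin{equation}
L^2e^L=2B .
\end{equation}

\begin{thm}[High field expansion of the energy]\label{T1}
For every $Z>0$ and $N\ge1$ there are functions $f$ and $g$, analytic near zero, with $f(0)=e(Z,N)$ and $g(0)>0$, such that for each $\sigma>0$
\begin{equation}\label{main}
E(B,Z,N)=L^2f(1/L)-LB^{-1/2}g(1/L)+O(B^{-3/4+\sigma})
\end{equation}
as $B\to\infty$. They are given by (\ref{heps}) and (\ref{gdef}).
\end{thm}

Thus the logarithmic expansion converges, and its sum exceeds the energy by a quantity of exact order $B^{-1/2}\ln B$. Writing $f(\eps)=\sum a_k\eps^k$ and $\ell=\ln 2B$, we get in particular
\begin{equation}\label{logs}
E(B,Z,N)=e(Z,N)\big[(\ell-2\ln\ell)^2+8\ln\ell\big]+a_1(\ell-2\ln\ell)+a_2+o(1).
\end{equation}
For $N=1$ one finds $a_1=Z^2(\gamma/2+\ln Z)$, with $\gamma$ Euler's constant. Eq.\ (\ref{logs}) extends the hydrogen formula of \cite{AHS} to every atom and ion.

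Put $e_k=e(Z,k)$ and $e_0=0$. This sequence is nonincreasing. Throughout the paper
\begin{equation}
K=\min\{k:\ e_k=e_N\},
\end{equation}
so that $1\le K\le N$ and $e_K<e_{K-1}$. The case $K<N$ of Theorem \ref{T1} is reduced to the case $K=N$ by an exact statement.

\begin{thm}[Binding in high fields]\label{T2}
For every $Z>0$ and $N\geq 1$ there is a $B_0$ such that for $B\ge B_0$
\begin{equation}
E(B,Z,N)=E(B,Z,K),
\end{equation}
and this number is not an eigenvalue of $H_{B,Z,N}$ if $K<N$. For such $B$, one has $E(B,Z,N)<E(B,Z,N-1)$ if and only if $e(Z,N)<e(Z,N-1)$.
\end{thm}

The ``if'' part follows from (\ref{bsy}), but no estimate with an error term can give the converse. The theorem includes the critical charges at which (\ref{delta}) is on the verge of binding a further particle (see \cite{CDR} for $N=2$). By comparison, the bound of \cite{Se} on the number of bound electrons grows with $B$.

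We now fix the notation, define $f$ and $g$, and outline the proofs. Let
\[
\eps=1/L,\qquad \eta=2e^{-L/2}=L\sqrt{2/B}.
\]
We multiply the coordinates perpendicular to the field by $\sqrt{B/2}$ and the parallel one by $L$, and call the results $y_i\in\R^2\cong\C$ and $z_i\in\R$. From now on $x_i=(\eta y_i,z_i)$. For $k\le N$ the operator $L^{-2}H_{B,Z,k}$ becomes
\begin{equation}
H_k=p^2+4\eta^{-2}\cN+V,\qquad V=-\sum_i\frac{\eps Z}{|x_i|}+\sum_{i<j}\frac\eps{|x_i-x_j|},
\end{equation}
with ground state energy $E_k=L^{-2}E(B,Z,k)$. Here $p^2=\sum p_i^2$, and $\cN$ is the sum of the Landau band numbers, spin included. The projector on the kernel of $\cN$ is denoted by $\Pi$.

In the lowest band the spin is fixed and, with a suitable orientation of $\C$, the transverse states are $\varphi_m(y)=(\pi m!)^{-1/2}y^me^{-|y|^2/2}$, $m\geq0$. In the state $\varphi_m$ the means of $|y|^2$, $|y|^{-2}$ and $\ln|y|^2$ are $m+1$, $1/m$ and
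\[
\lambda(m)=-\gamma+\textstyle\sum_{j=1}^m1/j .
\]
We label the Coulomb terms by $\alpha$ and put
\[
(q_\alpha,y_\alpha,z_\alpha)=(-Z,y_i,z_i)\quad\hbox{or}\quad 2^{-1/2}(1,\,y_i-y_j,\,z_i-z_j).
\]
Then $h_k=p^2+\sum q_\alpha\delta(z_\alpha)$ and $V=\sum V_\alpha$, where
\[
V_\alpha=\eps q_\alpha v_{\eta|y_\alpha|}(z_\alpha),\qquad v_a(z)=(z^2+a^2)^{-1/2}.
\]
The angular momenta belonging to $y_i$ and $y_\alpha$ are called $m_i$ and $m_\alpha$, and $M=\sum m_i$. Real orthogonal transformations of $(y_1,\dots,y_k)$ commute with $\cN$, so $\Pi F(|y_\alpha|)\Pi$ is the mean of $F$ in the state $\varphi_{m_\alpha}$.

For $K$ particles let $\cF_M$ be the span of the products $\varphi_{m_1}\otimes\dots\otimes\varphi_{m_K}$ with given $M$. Let $\cG_M$ be the subspace of $L^2(\R^K;\cF_M)$ that is antisymmetric under permutations of the particles. On $\cG_M$ we consider the form
\begin{equation}\label{heps}
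h(\eps)=h_K+\eps W,\qquad W=\sum_\alpha q_\alpha\big[\Pf(z_\alpha)-\lambda(m_\alpha)\delta(z_\alpha)\big],
\end{equation}
where $\Pf(z)=\frac d{dz}({\rm sgn}\,z\,\ln|z|)$ is the finite part of $1/|z|$. Then {\em $f(\eps)$ is the lowest eigenvalue of $h(\eps)$ on $\cG_{M_0}$, with $M_0=K(K-1)/2$}. If $\Omega_\eps$ is the normalized eigenvector,
\begin{equation}\label{gdef}
g(\eps)=\sqrt2\sum_\alpha q_\alpha^2\,\la\Omega_\eps,\beta(m_\alpha)\delta(z_\alpha)\Omega_\eps\ra .
\end{equation}
The numbers $\beta(m)$ are universal. In terms of the modified Bessel function ${\rm K}_0$, let $F=2{\rm K}_0(|\kappa||y|)$ and $F^0=-\lambda(m)-2\gamma-\ln(\kappa^2/4)$. Then
\begin{equation}\label{beta}
\beta(m)=\int_\R\Big\{\la F\varphi_m,(\kappa^2+4\cN)^{-1}F\varphi_m\ra-\frac{(F^0)^2}{\kappa^2}\Big\}\frac{d\kappa}{2\pi}.
\end{equation}

In Section 2 we bound $H_k$ from below by an average of delta-function models in which some of the particles are free. This bound is uniform in the angular momenta and plays the role that superharmonicity has in \cite{BSY}. Sections 3 and 4 give the two series in (\ref{main}) for $K$ electrons.

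Theorem \ref{T2} is proved in Sections 5 and 6. An excess electron may gain an energy of order $\eps$ near the core of $K$ bound electrons. At distance $r$ it feels a net repulsion $\eps(K-Z)/r$. The repulsion prevails because $1/r$ is not integrable on a line. To make this rigorous we must exclude that several excess particles are localized together at zero binding energy, which is done in Section 5. We must also separate them from the core with a localization error of order $\eps$ only, which is done in Section 6.

Positive constants $c,C$ are independent of $B$, which is always taken large enough. Inequalities between operators are meant as quadratic forms. We write $X[\Psi]=\la\Psi,X\Psi\ra$ and $\|\Psi\|_1^2=(1+p^2)[\Psi]$. For the HVZ theorem and the IMS formula we refer to \cite{CFKS}.

\section{The Coulomb interaction in the lowest Landau band}

Let $v_a^0=\ln(4/a^2)\delta+\Pf$. Since $\int_{-R}^R(v_a-v^0_a)\to0$ as $R\to\infty$, we have for bounded H\"older continuous $G$
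\begin{equation}\label{diff}
\int(v_a-v_a^0)G=\int\Big(v_a(z)-\frac1{|z|}\Big)\big(G(z)-G(0)\big)dz .
\end{equation}
Moreover,
\begin{equation}\label{kernel}
0\le |z|^{-1}-v_a(z)\le\min\{|z|^{-1},a^2|z|^{-3}\}.
\end{equation}

\begin{lm}[One-dimensional estimates]\label{L1d}
For $s>1/2$ the forms $\delta$, $\Pf$ and $v_a-\ln(1+4/a^2)\delta$ are bounded on $H^s(\R)$, uniformly in $a>0$. Furthermore,
\begin{gather}
\pm(v_a-v_a^0)\le Ca^{1/2}(1+p^2),\label{half}\\
160\,p^2+(v_a-\tfrac1{10})_+\ge\ln_+(16/a^2)\,\delta .\label{borrow}
\end{gather}
\end{lm}

\begin{proof}
If $u\in H^s$, then $G=|u|^2$ is integrable and H\"older continuous. Subtract $G(0)$ on $[-1,1]$, use $v_a\le1/|z|$, and note that $\int_{-1}^1v_a-\ln(1+4/a^2)$ is bounded. This gives the first claim. For $u\in H^1$ the H\"older exponent is $1/2$, and (\ref{half}) follows from (\ref{diff}) and (\ref{kernel}).

The function $w=(v_a-\frac1{10})_+$ is supported in $|z|\le10$, is at most $1/|z|$, and has $\int w\ge\ln(400/a^2)-2$. From $|u(z)|^2\ge|u(0)|^2-2|u(0)|\,|z|^{1/2}\|u'\|$ we get
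\[
\int w|u|^2\ge|u(0)|^2\int w-8\sqrt{10}\,|u(0)|\,\|u'\|\ge\Big(\ln\frac{400}{a^2}-3\Big)|u(0)|^2-160\|u'\|^2 .
\]
As $\ln25>3$, this proves (\ref{borrow}).
\end{proof}

It will be important that (\ref{borrow}) contains no constant error term. In the lowest band define
\begin{equation}\label{ri}
t_i=\big(L-\ln(m_i+1)\big)_+,\qquad r_i=\big(z_i^2+\max\{4,\eta^2(m_i+1)\}\big)^{1/2}.
\end{equation}
Note that $r_i^2=z_i^2+4$ when $m_i+1\le e^L$. We also put
\[
w_{ij}=\big(v_a(z_i-z_j)-\tfrac1{10}\big)_++\frac1{10+r_i+r_j},\qquad a^2=2\eta^2(m_i+m_j+1).
\]

\begin{lm}[Projected potentials]\label{Lproj}
On the range of $\Pi$,
\begin{gather}
\Pi|x_i|^{-1}\Pi\le t_i\delta(z_i)+C(1+p_i^2),\qquad \Pi|x_i|^{-1}\Pi\le(r_i^2-4)^{-1/2},\label{one}\\
\Pi|x_i-x_j|^{-1}\Pi\ge w_{ij}\ge\min\{t_i,t_j\}\delta(z_i-z_j)-160p_j^2+\frac1{10+r_i+r_j}.\label{two}
\end{gather}
\end{lm}

\begin{proof}
We use Jensen's inequality repeatedly; for bounds of this kind see \cite{BRW}. The mean of $\ln(1+e^L|y|^{-2})$ in $\varphi_m$ is at most $\ln(1+e^L/m)$ if $m\ge1$, and at most $L+C$ if $m=0$. With Lemma \ref{L1d} this gives the first bound. Since $|x|^{-1}$ is concave in $|y|^{-2}$, its mean is at most $(z^2+\eta^2m)^{-1/2}$, which gives the second.

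For (\ref{two}) write $d=|x_i-x_j|$ and
\[
d^{-1}\ge(d^{-1}-\tfrac1{10})_++(10+|x_i|+|x_j|)^{-1}.
\]
The first term is convex and decreasing in $|y_\alpha|^2$, whose mean is $m_\alpha+1\le m_i+m_j+1$. The projection of the second is diagonal in $m_i$ and $m_j$, and the mean of $|x_i|$ is at most $r_i$. This proves the first inequality. The second is (\ref{borrow}), because $a^2\le16e^{-L}(\max\{m_i,m_j\}+1)$.
\end{proof}

The pair interaction conserves $m_i+m_j$. Let $\tH_k$ be obtained from $\Pi H_k\Pi$ by replacing $\Pi|x_i-x_j|^{-1}\Pi$ with $w_{ij}$ on the subspace $m_i+m_j+1>e^L$. Then $\tH_k\le\Pi H_k\Pi$, with equality where $M+1\le e^L$. The purpose of this modification is that {\em all potential terms in $\tH_k$ commute with all the $r_i$}.

For $A\subset\{1,\dots,k\}$ let $h^A$ be obtained from $h_k$ by deleting every delta function that involves a particle outside $A$. Clearly
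\begin{equation}\label{hA}
h^A\ge e_{|A|}+\sum_{j\notin A}p_j^2,\qquad h^A\ge\tfrac12p^2-C .
\end{equation}
Put $A(u)=\{i:\ m_i+1<e^u\}$ and $D=1+p^2+4\eta^{-2}\cN$.

\begin{lm}[Comparison with delta models]\label{Lcomp}
For $k\le N$,
\begin{gather}
\tH_k\ge\eps\int_0^Lh^{A(u)}du-C\eps(1+p^2),\label{layer}\\
\pm(V-\Pi V\Pi)\le C\eta^{1/2}D .\label{conf}
\end{gather}
In particular $D\le C(H_k+C)$ and $E_k\ge e_k-C\eps$.
\end{lm}

\begin{proof}
The set of $u\in(0,L)$ with $i\in A(u)$ is $(L-t_i,L)$. Hence (\ref{layer}) follows from (\ref{one}) and (\ref{two}).

By (\ref{one}) in the variables $(y_\alpha,z_\alpha)$ we have $\Pi|V_\alpha|\Pi\le CD$. On the range of $\Pi^\perp=1-\Pi$ we have $D\ge4\eta^{-2}$, and the spinless magnetic Laplacian in the variables $x_i$ is at most $D+2k\eta^{-2}\le CD$. The diamagnetic and Hardy inequalities give there $|V_\alpha|[\Psi]\le C\|D^{1/2}\Psi\|\,\|\Psi\|\le C\eta D[\Psi]$. The Cauchy--Schwarz inequality for the off-diagonal terms now gives (\ref{conf}). The last two claims follow with (\ref{hA}).
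\end{proof}

\section{The logarithmic series}

Since $e_K<e_{K-1}$, the HVZ theorem shows that $e_K$ is an isolated eigenvalue of $h_K$ on $L^2(\R^K)$. It is simple, and the normalized eigenfunction $\phi$ is positive, symmetric and exponentially decaying. Let $\nu$ be its one-particle density, so that $\int\nu=K$. Put $d_1=Z\la\phi,\delta(z_1)\phi\ra$ and $d_2=\la\phi,\delta(z_1-z_2)\phi\ra$, with $d_2=0$ if $K=1$.

\begin{lm}[Properties of the core]\label{Lcore}
We have $d_1>\frac32(K-1)d_2$. If $K<N$, then $K>Z$.
\end{lm}

\begin{proof}
The first argument is familiar from Coulomb atoms, cf.\ \cite{Nam}. Scaling gives $2\|p_1\phi\|^2=d_1-\frac12(K-1)d_2$. Also $0>e_K-e_{K-1}\ge\|p_1\phi\|^2-d_1+(K-1)d_2$. Eliminating $\|p_1\phi\|^2$ gives the first claim.

Suppose $K\le Z$, and test $h_{K+1}-e_K$ with $\phi\otimes u$, where $u(t)=(1+\tau e^{-|t|})e^{-s|t|}$. As $s\to0$ the result tends to $K-Z+2\tau(\int\nu e^{-|t|}dt-Z)+O(\tau^2)$, which is negative for small $\tau>0$. Hence $e_{K+1}<e_K$, and $K=N$.
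\end{proof}

The kernel of $h_K-e_K$ in $\cG_M$ consists of the products of $\phi$ with antisymmetric elements of $\cF_M$. The following lemma, proved in the appendix, selects among them.

\begin{lm}[The transverse problem]\label{Ltrans}
Let $\chi=\varphi_0\wedge\dots\wedge\varphi_{K-1}$ be normalized, $\Omega_0=\chi\otimes\phi$ and $a_1=W[\Omega_0]$. If $\chi'\in\cF_M$ is normalized and antisymmetric and $M\ne M_0$, then $W[\chi'\otimes\phi]>a_1$.
\end{lm}

In $\cG_{M_0}$ the kernel is spanned by $\Omega_0$. By Lemma \ref{L1d}, $h(\eps)$ is an analytic family of type (B) \cite{Kato}. So $f(\eps)=e_K+a_1\eps+\dots$ and $\Omega_\eps\in H^1$ are analytic near $0$, and hence so is $g$. We choose $\la\Omega_0,\Omega_\eps\ra>0$. Conjugation with $\exp(c\sqrt{1+|z|^2})$ for small $c$ is a small form perturbation (the Combes--Thomas argument). Therefore $\Omega_\eps$ is also analytic in the exponentially weighted $H^1$ space.

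With $\Sigma=|\Omega_0\ra\la\Omega_\eps|-|\Omega_\eps\ra\la\Omega_0|$ define
\[
U=1+\Sigma+\frac{\Sigma^2}{1+\la\Omega_0,\Omega_\eps\ra}=:1+\eps T .
\]
This unitary rotates $\Omega_\eps$ into $\Omega_0$ and is the identity on the orthogonal complement of these two vectors. With $\mu=\max_{i\le K}r_i$ we have, for every $n$,
\begin{equation}\label{Tbound}
\|\mu^nT\mu^n\Psi\|_1\le C_n\|\Psi\| .
\end{equation}

For $k\le N$ and a constant $\Lambda>0$ we split the Hamiltonian as
\begin{equation}\label{split}
\tH_k-f(\eps)=Q_k+\eps Y_k,\qquad Q_k=\eps\int_\Lambda^L(h^{A(u)}-e_K)\,du .
\end{equation}
This defines $Y_k$. We have $Q_k\ge0$ because $e_K=e_N$. By (\ref{layer}),
\begin{equation}\label{Ylow}
Y_k\ge\int_0^\Lambda(h^{A(u)}-e_K)\,du-C(1+p^2),
\end{equation}
with $C$ independent of $\Lambda$. Finally put $\Gamma=\eps^{-1}(U^*Q_KU-Q_K)$. This form vanishes on the sectors $M\ne M_0$.

\begin{proposition}[Lower bounds for the core]\label{Pcore}
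If $\Lambda$ is large enough, then for large $B$:

{\rm(i)} $Y_k\ge1$ for $0\le k<K$;

{\rm(ii)} $Y_K\ge c$ on $\cG_M$, uniformly in $M\ne M_0$;

{\rm(iii)} $Y_K\ge\Gamma-CL\eta^{1/2}(1+p^2)$ on $\bigoplus_M\cG_M$.
\end{proposition}

\begin{proof}
If $|A|<K$, then $h^A-e_K\ge c(1+p^2)$ by (\ref{hA}). So (\ref{Ylow}) implies (i).

If $k=K$ and $M\ge M_1$, then $|A(u)|<K$ for $u<\ln(M_1/K)$. We can therefore fix $M_1>M_0$ such that $Y_K\ge1$ for $M\ge M_1$, whenever $\Lambda\ge\ln M_1$. In the finitely many sectors with $M<M_1$ we then have $Q_K=(1-\Lambda\eps)(h_K-e_K)$, and by (\ref{half})
\begin{equation}\label{fixedM}
\tH_K=\Pi H_K\Pi=h(\eps)+O\big(\eta^{1/2}(1+p^2)\big).
\end{equation}
Thus $Y_K=\Lambda(h_K-e_K)+W-a_1+O(\eps(1+p^2))$ there. If $M\ne M_0$, then $W-a_1$ is strictly positive on the finite-dimensional kernel of $h_K-e_K$, by Lemma \ref{Ltrans}. On the complement of the kernel $h_K-e_K\ge c(1+p^2)$. The Cauchy--Schwarz inequality for the mixed terms gives (ii) for large $\Lambda$.

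It remains to prove (iii) on $\cG_{M_0}$. The operators $X=U^*(h_K-e_K)U$ and $h(\eps)-f(\eps)$ both annihilate $\Omega_\eps$, and they differ by $O(\eps(1+p^2))$. On the complement of $\Omega_\eps$ we have $X\ge c(1+p^2)$. Hence $h(\eps)-f(\eps)\ge(1-\Lambda\eps)X=U^*Q_KU$ for large $\Lambda$. Together with (\ref{fixedM}) this is (iii).
\end{proof}

We fix such a $\Lambda$, with $\Lambda\ge160N$, and allow constants to depend on it. The proposition, Lemma \ref{Lcomp} and the trial state $\Omega_\eps$ give
\begin{equation}\label{EK}
E_K=f(\eps)+O(\eta^{1/2}).
\end{equation}
By (ii), the energy is at least $f(\eps)+c\eps$ unless the total orbital angular momentum is $M_0$ and all spins are as in the lowest band.

\section{The first power correction}

We write $O(\eta^{s-})$ for a quantity that is $O(\eta^{s-\sigma})$ for every $\sigma>0$.

\begin{proposition}[Second order in the remainder]\label{Psecond}
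\begin{equation}
E_K=f(\eps)-\eta\eps^2\sum_\alpha q_\alpha^2\la\Omega_\eps,\beta(m_\alpha)\delta(z_\alpha)\Omega_\eps\ra+O(\eta^{3/2-}).
\end{equation}
\end{proposition}

\begin{proof}
We work in the symmetry sector just identified, with all Landau bands included, and drop $\eps$ from $\Omega_\eps$ and $f(\eps)$. Let $V^0_\alpha=\eps q_\alpha\Pi v^0_{\eta|y_\alpha|}(z_\alpha)\Pi$ and $\cR_\alpha=V_\alpha-V_\alpha^0$. Their sums over $\alpha$ are $V^0$ and $\cR$. By (\ref{half}) and (\ref{conf}), $\pm\cR\le C\eta^{1/2}D$.

The operator $H_K-\cR$ equals $h(\eps)$ on the range of $\Pi$ and $D-1$ on its complement. So $H_K-\cR-f\ge cD$ on the complement of $\Omega$. Let $G$ be its inverse there, extended by $G\Omega=0$. The Feshbach formula gives
\begin{equation}\label{fesh}
E_K=f+\la\Omega,\cR\Omega\ra-\la\cR\Omega,G\cR\Omega\ra+O(\eta^{3/2}).
\end{equation}

{\it Step 1: Restriction to the hyperplanes.} By Lemma \ref{L1d}, $D\Omega=(1+f-V^0)\Omega$ is bounded in $H^{-s}$ for every $s>1/2$. Thus $\Omega$ is bounded in $H^s(\R^K;\cF_{M_0})$ for $s<3/2$. As an $L^2$-valued function of $z_\alpha$ it is therefore bounded and H\"older continuous with any exponent below $1$. Its trace $\Omega_\alpha$ on $\{z_\alpha=0\}$ is bounded in $H^{3/4}$. Regard $\Omega_\alpha$ as a function independent of $z_\alpha$, and write $\cR_\alpha\Omega=\Theta_\alpha+\Xi_\alpha$ with
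\[
\Theta_\alpha=\cR_\alpha\Omega_\alpha,\qquad \Xi_\alpha=\eps q_\alpha\big(v_{\eta|y_\alpha|}(z_\alpha)-|z_\alpha|^{-1}\big)(\Omega-\Omega_\alpha).
\]
Multiplication by a power of $|y_\alpha|$ or of $\ln|y_\alpha|$ is bounded on the finite-dimensional space $\cF_{M_0}$. So (\ref{kernel}) shows that $\Xi_\alpha$ has norm $O(\eta^{1-})$ in $L^1(dz_\alpha;L^2)$, hence in $H^{-3/4}$, and that $\la\Omega-\Omega_\alpha,\Xi_\alpha\ra=O(\eta^{2-})$. By (\ref{diff}), $\la\Omega_\alpha,\Xi_\alpha\ra=\la\Theta_\alpha,\Omega\ra$. With $\Theta=\sum\Theta_\alpha$, Eq.\ (\ref{fesh}) becomes
\begin{equation}\label{fesh2}
E_K=f+2\,{\rm Re}\la\Omega,\Theta\ra-\la\Theta,G\Theta\ra+O(\eta^{3/2-}).
\end{equation}

{\it Step 2: Replacing $G$ by $D^{-1}$.} Let $J_\alpha=D^{-1}\Theta_\alpha$ and $J=\sum J_\alpha$. The Fourier transforms of $v_a$ and $v_a^0$ at momentum $\kappa$ are $2{\rm K}_0(a|\kappa|)$ and $-\ln(a^2\kappa^2/4)-2\gamma$. Hence the transform of $\Theta_\alpha$ in $z_\alpha$, at momentum $\kappa/\eta$, is $\eps q_\alpha(F-F^0)\Omega_\alpha$. Here $F$ and $F^0$ are as in (\ref{beta}), with $y=y_\alpha$ and $m=m_\alpha$.

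Put $\omega(\kappa)=(1+|\ln|\kappa||)/(1+\kappa^2)$. The expansion of ${\rm K}_0$ at zero and the bound $|x{\rm K}_0'(x)|\le1$ give, on $\cF_{M_0}$,
\[
\|\Pi(F-F^0)\|\le C\kappa^2\omega(\kappa),\qquad\|\Pi^\perp F\|\le C .
\]
Consequently
\begin{equation}\label{omega}
\|(\kappa^2+4\cN)^{-1}(F-F^0)\|\le C\omega(\kappa).
\end{equation}
If $p'$ denotes the momentum tangential to $\{z_\alpha=0\}$, Plancherel's theorem yields
\begin{equation}\label{Jbounds}
\|J_\alpha\|_{H^{3/4}}\le C\eta^{3/4},\qquad\|(1+p'^2)^{3/8}J_\alpha\|\le C\eta^{3/2}.
\end{equation}
It follows that
\[
\la\Omega,\Theta\ra=\la D\Omega,J\ra=-\la V^0\Omega,J\ra+O(\eta^{3/2})=O(\eta^{3/4}).
\]
With $P=|\Omega\ra\la\Omega|$ we have $G=(D+V')^{-1}-P$, where the form $V'=V^0-1-f+P$ is bounded on $H^{3/4}$. Using the resolvent identity twice, we get $\la\Theta,G\Theta\ra=\la\Theta,J\ra+O(\eta^{3/2})$. Therefore
\begin{equation}\label{fesh3}
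E_K=f-\sum_{\alpha,\alpha'}{\rm Re}\la2V^0_{\alpha'}\Omega+\Theta_{\alpha'},J_\alpha\ra+O(\eta^{3/2-}).
\end{equation}

{\it Step 3: Evaluation.} If $\alpha'\ne\alpha$, choose a direction tangential to $\{z_\alpha=0\}$ and transversal to $\{z_{\alpha'}=0\}$. Apply Lemma \ref{L1d} on the lines with this direction. The second bound in (\ref{Jbounds}) shows that $\la V_{\alpha'}\Omega,J_\alpha\ra$ and $\la V^0_{\alpha'}\Omega,J_\alpha\ra$ are $O(\eta^{3/2})$. By the first bound, so is $\la\Xi_{\alpha'},J_\alpha\ra$. The terms with $\alpha'\ne\alpha$ can thus be dropped.

In the remaining terms we may replace $V_\alpha^0\Omega$ by $V^0_\alpha\Omega_\alpha$, since the difference $\eps q_\alpha(\Omega-\Omega_\alpha)/|z_\alpha|$ is bounded in $L^2$. With $\tau^2=\eta^2(1+p'^2)$, the term with index $\alpha$ is then
\[
\eta\eps^2q_\alpha^2\int\big\la(F+F^0)\Omega_\alpha,(\kappa^2+4\cN+\tau^2)^{-1}(F-F^0)\Omega_\alpha\big\ra\frac{d\kappa}{2\pi}.
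\]
By (\ref{omega}) and $\tau^2/(\kappa^2+\tau^2)\le(\tau/|\kappa|)^{1/2}$, deleting $\tau^2$ changes the integral by at most $C\eta^{1/2}\|\Omega_\alpha\|^2_{H^{1/4}}$. Without $\tau^2$ it converges absolutely and equals $\la\Omega_\alpha,\beta(m_\alpha)\Omega_\alpha\ra$.
\end{proof}

\begin{lm}[Sign of the correction]\label{Lsign}
We have $\beta(m)>0$ for all $m$.
\end{lm}

\begin{proof}
The higher bands give a strictly positive contribution to (\ref{beta}), since $F\varphi_m$ is not a multiple of $\varphi_m$. The lowest band contributes the mean of $I(|y|,|y'|)$ in the state $\varphi_m\otimes\varphi_m$, where
\[
I(a,b)=\int(\hat v_a\hat v_b-\hat v^0_a\hat v^0_b)\frac{d\kappa}{2\pi\kappa^2}.
\]
The analytic continuation of $\int_0^\infty x^{s-1}{\rm K}_0(x)^2dx=2^{s-3}\Gamma(s/2)^4/\Gamma(s)$ to $-2<s<0$ is obtained by subtracting $(\ln(x/2)+\gamma)^2$ from ${\rm K}_0^2$. It vanishes at $s=-1$, where Euler's gamma function has a pole. So $I(a,a)=0$, and
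\[
2I(a,b)=\int\big[(\hat v^0_a-\hat v^0_b)^2-(\hat v_a-\hat v_b)^2\big]\frac{d\kappa}{2\pi\kappa^2}.
\]
The integrand is nonnegative because $|x{\rm K}_0'(x)|\le1$.
\end{proof}

Since $L^2\eta\eps^2=\sqrt2LB^{-1/2}$, Proposition \ref{Psecond} and Lemma \ref{Lsign} prove Theorem \ref{T1} with $E(B,Z,K)$ on the left side. In the next two sections we assume $K<N$.

\section{The delta-function model at threshold}

Let $R>0$, and let $\one_k$ be the characteristic function of $[-R,R]^k$. We first compare different particle numbers by means of stable polynomials. This method is due to Borcea, Br\"and\'en and Liggett \cite{BBL}. Wei \cite{Wei} uses it to obtain log-concavity in the particle number for finite-dimensional semigroups.

A real polynomial is {\em stable} if it has no zero with all variables in the open upper half plane. A {\em multiplier sequence} is a sequence $(c_n)$ such that $w^n\mapsto c_nw^n$ preserves stability in one variable. By a classical theorem of Laguerre, $c_n=e^{-sn(n-1)}$ is one for $s\geq0$. For a positive multiplier sequence, the map $\prod w_x^{n_x}\mapsto\prod c_{n_x}w_x^{n_x}$ preserves stability in several variables \cite[Theorem 1.8]{BB}.

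\begin{lm}[Log-concavity]\label{Llc}
For $t>0$ the numbers $\zeta_k=\la\one_k,e^{-th_k}\one_k\ra$ satisfy $\zeta_k^2\ge\zeta_{k-1}\zeta_{k+1}$.
\end{lm}

\begin{proof}
Replace $\R$ by $a\mathbb Z\cap(-1/a,1/a)$, each $p_i^2$ by the finite difference Dirichlet Laplacian, and $\delta$ by $a^{-1}$ times the Kronecker symbol. Call the resulting operators $h^a_k$. Encode symmetric lattice functions $\psi_k$, $0\le k\le n$, in the polynomial
\[
\sum_k\sum_{x_1,\dots,x_k}\psi_k(x_1,\dots,x_k)w_{x_1}\cdots w_{x_k}.
\]
The semigroup of the one-body terms acts by a linear substitution of the variables with positive coefficients, so it preserves stability. The semigroup of the repulsion multiplies $\prod w_x^{n_x}$ by $\prod e^{-sn_x(n_x-1)}$ with $s\ge0$, and also preserves it. By the Trotter formula and Hurwitz's theorem, so does $\bigoplus_ke^{-th^a_k}$.

Apply this to $(1+a\sum_{|x|\le R}w_x)^n$. Then set $w_x=w$ for $|x|\le R$ and let the other variables tend to zero. We find that $\sum_k\binom nk\zeta_k^aw^k$ has only real zeros, where $\zeta^a_k$ is the lattice version of $\zeta_k$. Newton's inequalities give the claim on the lattice.

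For large $s$ the forms $h^a_k+s$ are equivalent to the square of the discrete $H^1$ norm, uniformly in $a$. Along a subsequence $a\to0$, the step functions $(h_k^a+s)^{-1}\one_k$ and their difference quotients thus converge weakly in $L^2$. Test the lattice equation with a function in $C_0^\infty$, write the lattice $\delta$ as the difference quotient of a step function, and sum by parts. This identifies the limit as $(h_k+s)^{-1}\one_k$. Hence the Stieltjes transforms of the spectral measures of $\one_k$ converge. These measures have bounded mass and are supported in a common half line, so $\zeta_k^a\to\zeta_k$.
\end{proof}

We shall use the elementary inequality
\begin{equation}\label{sob}
|G(t)|^2\le2\ell\int_t^{t+\ell}|G'|^2+2\ell^{-1}\int_t^{t+\ell}|G|^2 .
\end{equation}
The next lemma says that, at the energy $e_K$, excess particles spread out at least as much as a free particle does.

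\begin{lm}[Spreading at threshold]\label{Lspread}
For $K<k\le N$ and all $\ell\ge1$, multiplication by $\one_k$ satisfies
\begin{equation}\label{spread}
\one_k\le C_R\big(\ell\,(h_k-e_K)+\ell^{-1}\big).
\end{equation}
\end{lm}

\begin{proof}
The potential in $h_k$ is the divergence of a bounded vector field. Positive weak solutions therefore obey the Harnack and Caccioppoli inequalities, uniformly on unit balls \cite[Chapter 8]{GT}. Since $h_k\ge e_K$, there is a positive continuous solution $u\in H^1_{\rm loc}$ of $(h_k-e_K)u=0$. It is obtained as usual as a limit of functions $(h_k-e_K+1/n)^{-1}f_n$, normalized at the origin, where $f_n\ge0$ has support tending to infinity. For $\Phi\in C_0^\infty$,
\begin{equation}\label{gsr}
(h_k-e_K)[\Phi]=\int u^2|\nabla(\Phi/u)|^2 .
\end{equation}

Let first $k=K+1$, with variables $(z,t)\in\R^K\times\R$. We average $\ln u$ over the core, an idea from \cite{LS,HOS}, and put $s(t)=\int\phi(z)^2\ln u(z,t)\,dz$. On unit balls $\ln u$ has bounded oscillation and its gradient is bounded in $L^2$, so all integrals below converge. Testing the equation for $\ln u$ with $\phi^2$ and using $h_K[\phi]=e_K$, we find for $t>0$
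\[
s''+\int\phi^2(\partial_t\ln u)^2dz+\int|\phi\nabla_z\ln u-\nabla\phi|^2dz=\nu(t).
\]
Thus $s''+s'^2\le\nu$, and $w=s'+\int_t^\infty\nu$ satisfies $w'\le-s'^2$. If $w$ were negative somewhere, then $s'\le w<0$ and $w'\le-w^2$ from there on, and $w$ would blow up at a finite $t$. So $w\ge0$, and $s(t)\ge s(0)-\int_0^\infty t'\nu(t')dt'$.

By Harnack's inequality $|s(t)-\ln u(0,t)|\le C$. Therefore $u\ge c_R$ on the tube $[-R,R]^K\times[-R,\infty)$. Apply (\ref{sob}) to $\Phi/u$, integrate over $[-R,R]^{K+1}$, and use (\ref{gsr}). This gives (\ref{spread}) for $k=K+1$.

For general $k$ let $\gamma_k=\la\one_k,(h_k-e_K+\ell^{-2})^{-1}\one_k\ra$. The case just proved implies $\gamma_{K+1}\le C_R\ell$. For all $t$ we have $e^{te_K}\zeta_K\ge\la\one_K,\phi\ra^2>0$ and $e^{te_K}\zeta_{K+1}\le(2R)^{K+1}$. By Lemma \ref{Llc}, all ratios $\zeta_{j+1}/\zeta_j$ with $j\ge K$ are then bounded uniformly in $t$. Integration over $t$ gives $\gamma_k\le C_R\gamma_{K+1}$. Hence
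\[
|\la\one_k,\Phi\ra|^2\le C_R\,\ell\,(h_k-e_K+\ell^{-2})[\Phi].
\]
Poincar\'e's inequality for $\Phi/u$ on $[-R,R]^k$, with the mean taken with respect to the weight $u$, and (\ref{gsr}) give $\int\one_k|\Phi|^2\le C_R|\la\one_k,\Phi\ra|^2+C_R(h_k-e_K)[\Phi]$. This completes the proof.
\end{proof}

Let $r_i=(z_i^2+b_i^2)^{1/2}$, $i=1,\dots,N$, with arbitrary $b_i\ge2$, as in (\ref{ri}). Let $\rho$ be the $(K+1)$-st smallest of the $r_i$. It measures the distance of the innermost excess particle.

\begin{proposition}[A weak Coulomb tail suffices]\label{Ptail}
For every $\sigma>0$ there is a $C_\sigma$ such that for all $A\subset\{1,\dots,N\}$, all $b_i\ge2$ and all $\Phi\in H^1(\R^N)$,
\begin{equation}\label{tail}
\|\Phi/\rho\|_1^2\le C_\sigma(h^A-e_K)[\Phi]+\sigma\,\rho^{-1}[\Phi].
\end{equation}
\end{proposition}

\begin{proof}
Write $\mathfrak q=h^A-e_K\ge0$. If $0\le G\le1$ is Lipschitz, the IMS formula for $G/2$ and $(1-G^2/4)^{1/2}$ gives
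\begin{equation}\label{local}
\mathfrak q[G\Phi]\le4\mathfrak q[\Phi]+2\int|\nabla G|^2|\Phi|^2 .
\end{equation}
Taking $G=1/\rho$ and using (\ref{hA}), we get $\|\Phi/\rho\|_1^2\le C\mathfrak q[\Phi]+C\rho^{-2}[\Phi]$.

Call a function {\em negligible} if for every $\sigma>0$ it is at most $C_\sigma\mathfrak q+\sigma/\rho$, uniformly in the $b_i$. We must show that $\rho^{-2}$ is negligible. Where $\rho>R_0$ it is at most $(R_0\rho)^{-1}$, so it suffices to treat the characteristic function of $\{\rho\le R_0\}$ for each $R_0\ge2$. Let $X_{I,R}$ be the characteristic function of $\{|z_j|\le R\hbox{ for all }j\in I\}$. Fix a set $I_0$ of $K+1$ indices $j$ with $b_j\le R_0$. It is enough to prove that $X_{I,R}$ is negligible for all $I\supset I_0$ and all $R\ge R_0$. We use downward induction on $|I|$.

Let $n\ge1$, $R'=2^{n+1}R$ and $\ell\in\{2R,4R,\dots,2^nR\}$. Choose $0\le G\le1$ with $|\nabla G|\le C/\ell$, supported where
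\[
|z_j|\le\ell\quad(j\in I),\qquad|z_i|\ge R'\quad(i\notin I),
\]
and equal to one where these conditions hold with $R$ and $2R'$ in place of $\ell$ and $R'$. On the support of $G$ we have $\rho\le2\ell$, and the particles outside $I$ meet neither the nucleus nor the particles in $I$.

If $I\subset A$, apply Lemma \ref{Lspread} to $G\Phi$ in the variables of $I$. If there is a $j\in I\setminus A$, use $\mathfrak q\ge p_j^2$ and (\ref{sob}) instead. In both cases
\[
X_{I,R}[G\Phi]\le C_R\big(\ell\,\mathfrak q[G\Phi]+\ell^{-1}\|G\Phi\|^2\big).
\]
With (\ref{local}) this gives
\[
X_{I,R}\le\sum_{i\notin I}X_{I\cup\{i\},2R'}+C_R\big(\ell\,\mathfrak q+\ell^{-1}\one_{\{\rho\le2\ell\}}\big),
\]
with $C_R$ independent of $n$. The sum over $i$ is empty if $|I|=N$, and otherwise negligible by induction. Now average over the $n$ values of $\ell$. Since $\sum_\ell\ell^{-1}\one_{\{\rho\le2\ell\}}\le4/\rho$, the last term contributes at most $4C_R/(n\rho)$, and $n$ is arbitrary.
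\end{proof}

\section{Lower bound with excess electrons}

We return to the $r_i$ of (\ref{ri}), with $\rho$ as above. By Lemma \ref{Lcore} we can fix $0<\theta<1$ with $(1+\theta)Z<K$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $\pi/2$ on $[1,\infty)$. For $R>0$ and $S\subset\{1,\dots,N\}$ put
\begin{equation}\label{partition}
\xi_*=\cos\vartheta\Big(\frac\rho R\Big),\qquad
\xi_S=\sin\vartheta\Big(\frac\rho R\Big)\prod_{i\in S}\cos\vartheta\Big(\frac{r_i}{\theta\rho}\Big)\prod_{j\notin S}\sin\vartheta\Big(\frac{r_j}{\theta\rho}\Big).
\end{equation}
The squares of these functions add up to one. Their gradients are $O(1/\rho)$ and vanish for $\rho<R/2$. Also $\xi_S=0$ if $|S|>K$. On the support of $\xi_S$ we have $\rho\ge R/2$, $r_i\le\theta\rho$ for $i\in S$, and $r_j\ge\theta\rho/2$ for $j\notin S$. If $|S|=K$, then $\min_{j\notin S}r_j=\rho$ there. Multiplication by $\xi_S$ preserves antisymmetry in the particles of $S$.

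We shall localize only the part $\eps Y_N$ of (\ref{split}), which carries the small fraction $\Lambda\eps$ of the kinetic energy.

\begin{proposition}[Lower bound in the lowest band]\label{Plow}
On antisymmetric functions,
\begin{equation}
\tH_N\ge f(\eps)+c\eps/\rho-C\eta^{1/2}(1+p^2).
\end{equation}
\end{proposition}

\begin{proof}
Write $Q=Q_N$ and $Y=Y_N$. A subscript $S$ on $Q,Y,U,T$ or $\Gamma$ denotes the corresponding operator for the particles in $S$. For $|S|=K$ let $\mu_S=\max_{i\in S}r_i$ and $\rho_S=\min_{j\notin S}r_j$. Then
\begin{equation}\label{order}
\rho_S\le\rho\le\max\{\mu_S,\rho_S\}\le\mu_S\rho_S .
\end{equation}
All these functions, and the $r_i$, are at least $2$ and have Lipschitz constant $1$ in $z$. A product $w$ of their powers thus has bounded logarithmic derivative. It is a bounded multiplier on $H^1$ if it is bounded, and in any case
\begin{equation}\label{weights}
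|\la\Phi,Q\Phi'\ra|\le C\|w\Phi\|_1\|w^{-1}\Phi'\|_1 ,
\end{equation}
because $Q$ is local in $z$ and diagonal in the $m_i$. The same holds for $Q_S$. With (\ref{Tbound}) and (\ref{order}) we obtain, for $j\notin S$,
\begin{gather}
|\la\Phi,\Gamma_S\Phi'\ra|\le C\|\mu_S^{-2}\Phi\|_1\|\mu_S^{-2}\Phi'\|_1,\label{Gam}\\
\|\mu_S^3r_j^{-1}T_S\Psi\|_1\le C\|(\mu_Sr_j)^{-1}\Psi\|_1\le C\|\Psi/\rho\|_1 .\label{TS}
\end{gather}
Likewise, $T_S$ is bounded in the norms $\|\Psi/\rho\|_1$ and $\|\rho^{-1/2}\Psi\|$.

{\it Step 1: Localization of $Y$.} We claim that for antisymmetric $\Psi$
\begin{equation}\label{step1}
Y[\Psi]\ge\sum_{|S|=K}\Gamma_S[\Psi]+c\rho^{-1}[\Psi]-C\|\Psi/\rho\|_1^2-CL\eta^{1/2}\|\Psi\|_1^2 .
\end{equation}
Use (\ref{partition}) with a large constant $R$. The kinetic part of $Y$ is $\Lambda p^2$, and its other terms commute with the $\xi$'s. So the IMS error is at most $C\|\Psi/\rho\|^2$. Since $\xi_*$ is supported in $\rho\le R$, Eq.\ (\ref{Ylow}) gives $(Y-1/\rho)[\xi_*\Psi]\ge-C_R\|\Psi/\rho\|_1^2$.

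The coefficient of $\delta(z_i-z_j)$ in $\eps^{-1}Q$ is at most $\min\{t_i,t_j\}$, and $\Lambda\ge160N$. Hence (\ref{one}) and (\ref{two}) give, on the support of $\xi_S$,
\[
Y\ge Y_S+\sum_{j\notin S}\Big[\sum_{i\in S}\frac1{10+r_i+r_j}-\frac Z{\sqrt{r_j^2-4}}\Big].
\]
If $|S|<K$, this is at least $1-C/\rho\ge1/\rho$ for large $R$, by Proposition \ref{Pcore}(i). If $|S|=K$, then $r_i\le\theta r_j$. Each bracket is then at least $c/r_j$ for large $R$, and their sum is at least $c/\rho$. We bound $Y_S$ by Proposition \ref{Pcore}(iii).

It remains to remove $\xi_S$ from $\Gamma_S[\xi_S\Psi]$. As $\Gamma_S$ commutes with $\rho_S$,
\[
\Gamma_S[\Psi]-\Gamma_S[\xi_S\Psi]={\rm Re}\big\la\rho_S(1-\xi_S)\Psi,\Gamma_S\,\rho_S^{-1}(1+\xi_S)\Psi\big\ra .
\]
We have $\xi_S=1$ when $\rho_S\ge R$ and $\mu_S\le\theta\rho_S/2$. So $\rho_S\le\rho\le C\mu_S$ on the support of $1-\xi_S$. By (\ref{Gam}) and (\ref{order}) the difference is $O(\|\Psi/\rho\|_1^2)$. This proves (\ref{step1}).

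{\it Step 2: Rotation of the core.} Let $\cU=1+\eps\sum_{|S|=K}T_S$. We claim that
\begin{equation}\label{step2}
Q[\cU\Psi]=Q[\Psi]+\eps\sum_{|S|=K}\Gamma_S[\Psi]+O\big(\eps\|\Psi/\rho\|_1^2\big).
\end{equation}
Expanding the left side,
\[
Q[\cU\Psi]-Q[\Psi]=\sum_S\big(Q[U_S\Psi]-Q[\Psi]\big)+\eps^2\sum_{S\ne S'}\la T_S\Psi,QT_{S'}\Psi\ra .
\]
In the last sum choose $i\in S\setminus S'$ and $j\in S'\setminus S$. Then (\ref{weights}) with $w=r_i/r_j$, followed by (\ref{TS}), bounds each term by $C\|\Psi/\rho\|_1^2$.

In the first sum we split $Q$ into three parts. The part $Q_S$ contributes $\eps\Gamma_S[\Psi]$. The part acting only on the particles outside $S$ commutes with the unitary $U_S$ and contributes nothing. The rest consists of terms $c_{ij}\delta(z_i-z_j)$ with $i\in S$, $j\notin S$ and $0\le c_{ij}\le\eps\min\{t_i,t_j\}\le1$. On the support of such a term $r_j=r_i\le\mu_S$, so
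\[
1\le(\mu_Sr_j)^{-1}\cdot\mu_S^3r_j^{-1}.
\]
Each of its contributions contains a factor $\eps T_S\Psi$. We attach the second weight to this factor and the first weight to the other one. The trace inequality and (\ref{TS}) then give (\ref{step2}).

{\it Step 3: Conclusion.} By (\ref{split}), (\ref{step1}) and (\ref{step2}),
\[
(\tH_N-f(\eps))[\Psi]\ge Q[\cU\Psi]+c_1\eps\rho^{-1}[\Psi]-C_1\eps\|\Psi/\rho\|_1^2-C\eta^{1/2}\|\Psi\|_1^2 .
\]
Apply Proposition \ref{Ptail} to $\cU\Psi$ at fixed $m_1,\dots,m_N$, with $A=A(u)$. Average over $\Lambda<u<L$ and sum over the $m_i$. Since $\cU=1+O(\eps)$ in both weighted norms, we get
\[
\|\Psi/\rho\|_1^2\le2C_\sigma Q[\cU\Psi]+2\sigma\rho^{-1}[\Psi].
\]
Choose $\sigma=c_1/(4C_1)$, and then $B$ so large that $2C_1C_\sigma\eps\le1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T1}]
Proposition \ref{Plow}, Lemma \ref{Lcomp} and (\ref{EK}) imply
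\begin{equation}\label{almost}
H_N-E_K\ge c\eps\,\Pi\rho^{-1}\Pi+\Pi^\perp-C\eta^{1/2}.
\end{equation}
We remove the last term by a second localization. Let $\varrho$ be the $(K+1)$-st smallest of the $|x_i|$. Use (\ref{partition}) with $|x_i|$ and $\varrho$ in place of $r_i$ and $\rho$, and with $R=L^2$. The IMS error for $H_N$ is at most $C(L^2+\varrho)^{-2}$.

On $\xi_S\Psi$ we drop the nonnegative Pauli operators and the mutual repulsion of the particles outside $S$. This leaves
\[
H_N\ge E_{|S|}+\eps\sum_{j\notin S}\Big[\sum_{i\in S}\frac1{|x_i|+|x_j|}-\frac Z{|x_j|}\Big]\ge E_K+\frac{c\eps}\varrho .
\]
Here we used $(1+\theta)Z<K$ if $|S|=K$, and $E_{|S|}\ge e_{K-1}-C\eps\ge E_K+c$ if $|S|<K$.

The function $\Phi=\xi_*\Psi$ is supported in $\{\varrho\le L^2\}$. The operator $\Pi\one_{\{\varrho\le L^2\}}\Pi$ is diagonal in the $m_i$ and $z_i$. At most $K$ indices have $r_j<\rho$, so $\varrho\le L^2$ forces $|x_j|\le L^2$ for some $j$ with $r_j\ge\rho$. By (\ref{one}),
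\[
\Pi\one_{\{\varrho\le L^2\}}\Pi\le N\min\{1,L^2(\rho^2-4)^{-1/2}\}\le CL^2/\rho .
\]
Thus $\|\Phi\|^2\le CL^2\rho^{-1}[\Pi\Phi]+2\|\Pi^\perp\Phi\|^2$, and (\ref{almost}) gives $(H_N-E_K)[\Phi]\ge cL^{-3}\|\Phi\|^2$. Altogether, for large $B$,
\[
H_N-E_K\ge\frac{c}{L(L^2+\varrho)}-\frac C{(L^2+\varrho)^2}\ge\frac c{2L(L^2+\varrho)}>0 .
\]
Hence $E_N\ge E_K$, and $E_K$ is not an eigenvalue of $H_N$. The inequalities $E_{k+1}\le E_k$ follow by moving one electron in the lowest band to infinity along the field. So $E_N=E_{N-1}=E_K$ if $K<N$, while $E_N<E_{N-1}$ for large $B$ if $K=N$, by (\ref{bsy}). This proves Theorem \ref{T2}. Theorem \ref{T1} now follows from Section 4.
\end{proof}

\section{Conclusions}

For every fixed $Z$ and $N$, the logarithmic part of the high field energy is a convergent series in $1/L$. It is followed by a strictly negative term of order $B^{-1/2}\ln B$, to which the higher Landau bands contribute. The delta-function model also decides exactly whether the $N$-th electron is bound once $B$ is large.

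Our estimates are not uniform in $N$ or $Z$. In particular, we have not shown that $B_0$ in Theorem \ref{T2} can be chosen independently of $N$, nor have we computed $K$. The exponent $3/4$ in (\ref{main}) is not claimed to be optimal.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{Ltrans}]
Up to an additive constant that does not depend on $M$, the expectation of $W$ in $\phi$ is the transverse operator
\[
w=d_1\sum_i\lambda(m_i)-d_2\sum_{i<j}\Pi\ln|y_i-y_j|^2\,\Pi .
\]
The multipole expansion of the logarithm can be written as
\begin{align*}
-\ln|y-y'|^2={}&-\ln|y|^2-\ln|y'|^2+\ln\min\{|y|^2,|y'|^2\}\\
&+2\sum_{n\ge1}\int_0^\infty(y^n\bar y'^n+\bar y^ny'^n)\one_{\{|y|,|y'|<s\}}\,\frac{ds}{s^{2n+1}} .
\end{align*}
The one-body operator $b=\Pi\bar y^n\one_{\{|y|<s\}}\Pi$ lowers $m$ by $n$, so $\sum_ib_i\chi=0$. Therefore
\[
\sum_{i\ne j}b_i^*b_j=\Big(\sum_ib_i\Big)^*\Big(\sum_ib_i\Big)-\sum_ib_i^*b_i\ge-\sum_ib_i^*b_i ,
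\]
with equality in the state $\chi$.

The operator $2\sum_n\int b^*b\,s^{-2n-1}ds$ is a function $X(m)$. With $j=m-n$ we have $\la\varphi_j,b\varphi_m\ra=(m!j!)^{-1/2}\int_0^{s^2}t^me^{-t}dt$. Integration over $s$ gives
\[
X(m)=\sum_{j=0}^{m-1}\frac{2P_{m,j}}{m-j},\qquad
P_{m,j}=\iint_{0<t<t'}\frac{t^mt'^je^{-t-t'}}{m!\,j!}dt\,dt'=\sum_{i=0}^j\binom{m+i}i2^{-m-i-1}.
\]
Put $P_{m,-1}=0$. Induction on $j$ shows that
\[
P_{m,j}-P_{m-1,j-1}=\frac{m-j}m\binom{m+j-1}j2^{-m-j-1}.
\]
Hence $X(m)-X(m-1)=P_{m-1,m-1}/m=1/(2m)$, that is, $X(m)=\frac12(\lambda(m)+\gamma)$. We conclude that
\[
w\ge\big(d_1-(K-\tfrac12)d_2\big)\sum_i\lambda(m_i)+d_2\sum_{i<j}\Pi\ln\min\{|y_i|^2,|y_j|^2\}\Pi-\tfrac12\gamma Kd_2 ,
\]
again with equality in the state $\chi$.

The right side is a symmetric function of $m_1,\dots,m_K$. Its first coefficient is strictly positive by Lemma \ref{Lcore}. The second sum increases with each $m_i$, because in the state $\varphi_m$ the variable $|y|^2$ is distributed as a sum of $m+1$ independent exponential variables. In an antisymmetric state the $m_i$ are distinct. The minimum is thus attained only for $\{m_1,\dots,m_K\}=\{0,\dots,K-1\}$.
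\end{proof}

\end{document}
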